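\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\height}{ht}

\title[Hilbert--Kunz multiplicity in bounded degree]{Hilbert--Kunz multiplicity in bounded degree and Bertini theorems}
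\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a subscheme of projective space over an algebraically closed field of characteristic $p>0$. Datta and Simpson proved that if $X$ is equidimensional, then a strict upper bound for its Hilbert--Kunz multiplicities is inherited by a general hyperplane section. We give a short proof of their theorem, which also removes the equidimensionality hypothesis. The study of Hilbert--Kunz multiplicity in families is replaced by one inequality: at a closed point of a reduced equidimensional affine scheme of degree $D$, the Hilbert--Kunz multiplicity exceeds the normalized colength of $\fm^{[q]}$ by at most $D^2/q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a Noetherian local ring $(R,\fm)$ of characteristic $p>0$ and a power $q$ of $p$, put
\[
f_q(R):=\frac{\ell(R/\fm^{[q]})}{q^{\dim R}},\qquad \ehk(R):=\lim_{q\to\infty}f_q(R).
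\]
The limit exists by \cite{Mon83} and is the \emph{Hilbert--Kunz multiplicity} of $R$. It measures how singular $R$ is: for instance, a formally unmixed ring is regular exactly when this number is $1$ \cite{WY00}. The following statement is therefore a quantitative form of Bertini's theorem on smooth hyperplane sections, and our purpose is to prove it by elementary means.

\begin{maintheorem*}[Theorem \ref{thm:bertini}]
Let $X$ be a subscheme of $\PP^n_k$, where $k$ is algebraically closed of characteristic $p>0$. Suppose that $\lambda$ is a real number with $\ehk(\cO_{X,x})<\lambda$ for every $x\in X$. Then a general hyperplane $H$ satisfies $\ehk(\cO_{X\cap H,y})<\lambda$ for every $y\in X\cap H$.
\end{maintheorem*}

Carvajal-Rojas, Schwede and Tucker proved this for normal varieties and predicted that normality is unnecessary \cite[Theorem 5.5 and Remark 5.6]{CRST21}. Datta and Simpson proved it for equidimensional $X$, together with versions for morphisms $X\to\PP^n_k$, for the locus where $\ehk<\lambda$, and for very general hyperplanes \cite[Section 4]{DS22}. Theorem \ref{thm:bertini} contains all of these versions, for arbitrary $X$.

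Both earlier proofs use the axiomatic Bertini theorem of Cumino, Greco and Manaresi \cite{CGM86}. That approach requires a bound on $\ehk$ to be carried from the geometric generic fiber of a family to nearby fibers, and hence requires uniform convergence of $f_q$ over purely inseparable extensions of the residue fields of the base. In \cite{DS22} the argument draws on the relative Frobenius, a uniform bound of P\'erez, Tucker and Yao, and global Hilbert--Kunz multiplicity. Smirnov \cite{Smi20} obtains a related uniform convergence theorem for families with reduced fibers by spreading out a discriminant.

Our proof uses none of these results, nor the semicontinuity of $\ehk$ \cite{Smi16}. It treats one hyperplane section at a time, over $k$ itself, and its inputs are the basic properties of $\ehk$ and the classical theorems of B\'ezout and Bertini. It does not recover the results of \cite{DS22} on families over a general $F$-finite base.

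\subsection{Structure of the proof}
Fix a point $w\in X$, not necessarily closed. By Noetherian induction, it suffices to show that the multiplicity of a general section is at most slightly larger than $\ehk(\cO_{X,w})$ along a dense open subset $W$ of $\cl{w}$. Unlike the condition $\ehk<\lambda$, this assertion can be summed over the components of $X$, so we may take $X$ integral. Two inequalities then finish the proof.
\begin{enumerate}
\item At closed points of a reduced equidimensional affine scheme of degree at most $D$, one has $\ehk\le f_q+D^2/q$ (Theorem \ref{thm:degree}). Hyperplane sections have bounded degree, so one value of $q$ serves for all general sections.
\item For this $q$ and a small enough $W$, a hyperplane $H$ transverse to $W$ satisfies $f_q(\cO_{X\cap H,y})\le f_q(\cO_{X,w})$ for all $y\in W\cap H$ (Lemma \ref{lem:fixed-q}).
\end{enumerate}

The ingredients have precedents. Uniform estimates for $\ehk-f_q$ go back to Tucker \cite{Tuc12}. Reducing to a domain and to one value of $q$ along $\cl{w}$ is Smirnov's strategy in \cite{Smi16}, and Polstra and Tucker showed that a one-sided estimate suffices for it \cite[Section 3]{PT18}. The mechanism behind (1) is the discriminant lemma of Hochster and Huneke \cite[Lemma 6.5]{HH90}, which is used for convergence estimates in \cite{PT18,Smi20,Lyu25}. The computation in (2) adapts the proof that $f_q$ is semicontinuous \cite{Kun76,SB78,Smi16}. Transversality to a stratification also underlies the Bertini theorems for Hilbert--Samuel multiplicity; see \cite[Proposition 4.5]{dFEM03} and \cite{AB26}. What we add is a bound for the error in terms of the degree alone, which we have not seen elsewhere, and the observation that it makes families unnecessary.

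\section{Preliminaries}
This section fixes notation and states the standard results that we use.

\subsection{Notation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, schemes are of finite type over $k$, and $q,Q$ are powers of $p$. We abbreviate $f_q(\cO_{X,x})$ and $\ehk(\cO_{X,x})$ to $f_q(X,x)$ and $\ehk(X,x)$. The closure $\cl{x}$ has its reduced structure. We write
\[
\dim_xX=\dim\cO_{X,x}+\dim\cl{x}
\]
for the largest dimension of an irreducible component through $x$.

Given a morphism $\psi\colon X\to\PP^n_k$, a subscheme $V\subseteq X$ and a hyperplane $H$, we put $V_H:=V\cap\psi^{-1}(H)$, scheme-theoretically. A property holds for \emph{general} (resp.\ \emph{very general}) $H$ if it holds outside a proper closed subset (resp.\ a countable union of proper closed subsets) of the space of hyperplanes. A general $H$ avoids any given finite set of points of $\PP^n_k$, closed or not.

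\subsection{Hilbert--Kunz multiplicity}
If a module $M$ has a finite filtration with factors $M_i$, then right exactness of the tensor product gives, for every ideal $I$,
\begin{equation}\label{eq:subadd}
\ell(M/IM)\le\sum_i\ell(M_i/IM_i).
\end{equation}

\begin{proposition}[\cite{Mon83}; see {\cite[Section 3]{Hun13}}]\label{prop:basic}
Let $R$ be a Noetherian local ring of characteristic $p$.
\begin{enumerate}
\item $\ehk(R)\le e(R)$, where $e(R)$ is the Hilbert--Samuel multiplicity.
\item $\ehk(R)=\sum_P\ell(R_P)\,\ehk(R/P)$, the sum being over the primes $P$ with $\dim R/P=\dim R$. In particular, $\ehk(R)=\ehk(R_{\red})$ if $R$ is generically reduced.
\end{enumerate}
\end{proposition}

\begin{lemma}[cf.\ {\cite[Proposition 3.3]{Kun76}}]\label{lem:kunz}
Let $w\in X$ and $y\in\cl{w}$. If $\dim_yX=\dim_wX$, then $\ehk(X,w)\le\ehk(X,y)$.
\end{lemma}

\begin{proof}
Let $q=p^e$. For $x\in X$ we have $[\kappa(x):\kappa(x)^q]=q^{\dim\cl{x}}$, so the minimal number of generators of the $\cO_{X,x}$-module $F^e_*\cO_{X,x}$ is $q^{\dim_xX}f_q(X,x)$. Localization does not increase the number of generators. Hence $f_q(X,w)\le f_q(X,y)$ for all $q$.
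\end{proof}

\subsection{The theorems of B\'ezout and Bertini}
Let $Z\subseteq\bA^N_k$ be an equidimensional closed subscheme. Its \emph{degree} is the sum of the degrees of the projective closures of its irreducible components, each weighted by the length of $\cO_Z$ at its generic point. We use B\'ezout's theorem in the following forms.

\begin{proposition}[{\cite[Sections 8.4, 12.3 and 12.4]{Ful98}}]\label{prop:bezout}
Let $Z$ be as above.
\begin{enumerate}
\item If an affine linear subspace meets $Z$ in a finite set, then this set has at most $\deg Z$ points.
\item If a polynomial $c$ is a nonzerodivisor on $Z$, then $\deg(Z\cap V(c))\le\deg Z\cdot\deg c$.
\item $e(\cO_{Z,z})\le\deg Z$ for every closed point $z\in Z$.
\end{enumerate}
\end{proposition}

Bertini's theorem says that a general hyperplane section of a smooth locally closed subscheme of $\PP^n_k$ is smooth \cite[Corollaire 6.11]{Jou83}. The empty scheme counts as smooth.

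\begin{lemma}\label{lem:classical}
Let $V$ be integral, and let $\psi\colon V\to\PP^n_k$ be a morphism whose residue field extension at the generic point is separably generated. Then $V$ has a dense open subset $V'$ such that $V'_H$ is smooth for general $H$.
\end{lemma}

\begin{proof}
Let $T$ be the smooth locus of the variety $\overline{\psi(V)}$. By separability, $\psi$ restricts to a smooth morphism $V'\to T$ on some dense open subset $V'$. Then $V'_H$ is smooth over $T\cap H$, which is smooth for general $H$.
\end{proof}

\section{A uniform bound in terms of the degree}
The goal of this section is the following estimate.

\begin{theorem}\label{thm:degree}
Let $Z=\Spec B$ be a reduced equidimensional closed subscheme of $\bA^N_k$ of degree at most $D$. Then for every closed point $z\in Z$ and every $q$,
\[
\ehk(Z,z)\le f_q(Z,z)+\frac{D^2}{q}.
\]
\end{theorem}

This is trivial if $\dim Z=0$, so assume that $d:=\dim Z\ge1$. Let $B^Q\subseteq B$ be the subring of $Q$-th powers. We need a version of \cite[Lemma 6.5]{HH90} that keeps track of degrees. Its proof is the Lagrange interpolation argument from the classical theory of the different.

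\begin{lemma}\label{lem:different}
There are elements $t_1,\dots,t_d\in B$ and a polynomial $c$ of degree less than $D$, which is a nonzerodivisor on $B$, such that for every $Q$,
\[
c^QB\subseteq\sum_{0\le\alpha_1,\dots,\alpha_d<Q}t^\alpha B^Q,\qquad\text{where } t^\alpha=t_1^{\alpha_1}\cdots t_d^{\alpha_d}.
\]
\end{lemma}

\begin{proof}
Choose a smooth closed point of $Z$ on each component. General linear forms $t_1,\dots,t_d$ define a finite map $Z\to\bA^d_k$, by Noether normalization, and their differentials form a basis of the cotangent space at each chosen point. The map is thus generically \'etale. Put $A=k[t_1,\dots,t_d]$ and $K=\Frac A$. Then $B$ embeds in $L=B\otimes_AK$, which is a finite product of finite separable field extensions of $K$.

Let $\sigma_1,\dots,\sigma_m$ be the $K$-algebra maps from $L$ to a separable closure of $K$. They are jointly injective. Since the coordinate functions generate $L$ over $K$ and $k$ is infinite, there is a linear form $u$ on $\bA^N_k$ for which the elements $u_i=\sigma_i(u)$ are distinct. For $b\in B$, consider
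\[
g(T)=\prod_i(T-u_i),\qquad G_b(T)=\sum_i\sigma_i(b)\prod_{j\ne i}(T-u_j^Q).
\]
The coefficients of these polynomials are Galois invariant and integral over the normal domain $A$, so they lie in $A$. Put $c=g'(u)$. Then $\sigma_i(c)=\prod_{j\ne i}(u_i-u_j)\ne0$ for all $i$, so $c$ is a nonzerodivisor on $B$. Moreover,
\[
\sigma_i\bigl(G_b(u^Q)\bigr)=\sigma_i(b)\prod_{j\ne i}(u_i-u_j)^Q=\sigma_i(c^Qb)
\]
for all $i$. Hence $c^Qb=G_b(u^Q)\in A[u^Q]$. As $k$ is perfect, $A=\sum_\alpha t^\alpha A^Q$, and the desired inclusion follows.

Since the $t_i$ and $u$ are linear, it remains to check that $g\in k[t_1,\dots,t_d,T]$ has total degree $\deg g\le D$. Now $g$ is the minimal polynomial of $u$ over $K$, so $A[T]/(g)\cong A[u]\subseteq B$. Thus $V(g)\subseteq\bA^{d+1}_k$ is a reduced hypersurface, and the linear map $(t_1,\dots,t_d,u)$ induces a finite surjection $Z\to V(g)$. A general line meets $V(g)$ in $\deg g$ distinct points. Its preimage in $\bA^N_k$ is an affine linear subspace that meets $Z$ in a finite set of at least $\deg g$ points. So $\deg g\le D$ by Proposition \ref{prop:bezout}(1).
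\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $\fm\subseteq B$ be the ideal of $z$, and take $t_1,\dots,t_d$ and $c$ from Lemma \ref{lem:different}. The map
\[
(B/\fm^{[q]})^{\oplus Q^d}\longrightarrow B/\fm^{[qQ]},\qquad (b_\alpha)\longmapsto\sum_\alpha t^\alpha b_\alpha^Q,
\]
is semilinear for the automorphism $a\mapsto a^Q$ of $k$. Its image is therefore a $k$-subspace of dimension at most $Q^d\ell(B/\fm^{[q]})$, and by the lemma it contains the ideal generated by $c^Q$. Consequently
\begin{align*}
\ell(B/\fm^{[qQ]})&\le Q^d\,\ell(B/\fm^{[q]})+\ell\bigl(B/(c^Q,\fm^{[qQ]})\bigr)\\
&\le Q^d\,\ell(B/\fm^{[q]})+Q\,\ell\bigl(B/(c,\fm^{[qQ]})\bigr),
\end{align*}
where the second step is \eqref{eq:subadd} for the filtration of $B/(c^Q)$ by powers of $c$.

Divide by $(qQ)^d$ and let $Q\to\infty$. If $c\notin\fm$, the last term is zero and we are done. Otherwise $z$ lies on $Y=Z\cap V(c)$, which is equidimensional of dimension $d-1$, and we obtain
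\[
\ehk(Z,z)\le f_q(Z,z)+\frac{\ehk(Y,z)}{q}.
\]
Finally, $\ehk(Y,z)\le e(\cO_{Y,z})\le\deg Y\le D^2$ by Propositions \ref{prop:basic}(1) and \ref{prop:bezout}.
\end{proof}

\begin{remark}
The error term is optimal up to a factor of $4$. If $Z\subseteq\bA^2_k$ is a union of $D=2q$ lines through $z$, then its equation lies in $\fm^{[q]}$. So $f_q(Z,z)=q$ and $\ehk(Z,z)=2q$, and the difference is $D^2/(4q)$.
\end{remark}

\section{Bertini theorems for Hilbert--Kunz multiplicity}
We now prove the full form of the Main Theorem.

\begin{theorem}[cf.\ {\cite[Section 4]{DS22}}]\label{thm:bertini}
Let $X$ be a scheme of finite type over $k$, and let $\psi\colon X\to\PP^n_k$ be a $k$-morphism such that $\kappa(x)$ is separably generated over $\kappa(\psi(x))$ for all $x\in X$. (Any immersion has this property.) Let $\lambda$ be a real number.
\begin{enumerate}
\item If $\ehk(X,x)<\lambda$ for all $x\in X$, then a general $H$ satisfies $\ehk(X_H,y)<\lambda$ for all $y\in X_H$.
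\item More generally, a general $H$ satisfies $\ehk(X_H,y)<\lambda$ for all those $y\in X_H$ with $\ehk(X,y)<\lambda$.
\item If $k$ is uncountable and $\ehk(X,x)\le\lambda$ for all $x\in X$, then a very general $H$ satisfies $\ehk(X_H,y)\le\lambda$ for all $y\in X_H$.
\end{enumerate}
\end{theorem}

\subsection{A local version}
We first work near one point $w\in X$. After passing to a neighborhood of $w$, we are in the following situation.

\begin{setting}\label{set:affine}
The morphism $\psi$ is as in Theorem \ref{thm:bertini}, the scheme $X=\Spec R$ is affine, and $\psi$ maps $X$ into a standard chart $\bA^n_k$ by functions $\psi_1,\dots,\psi_n\in R$. Thus $X_H=V(h)$, where $h=a_0+\sum a_i\psi_i$ and the $a_i\in k$ are the coefficients of $H$. We let $\fp\subseteq R$ be the prime ideal of $w$. For general $H$ we have $h\notin\fp$.
\end{setting}

\begin{lemma}\label{lem:fixed-q}
In Setting \ref{set:affine}, suppose that $X$ is integral, and fix $q$. There is a dense open subset $W\subseteq\cl{w}$ such that a general $H$ satisfies $f_q(X_H,y)\le f_q(X,w)$ for all $y\in W_H$.
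\end{lemma}

\begin{proof}
Take a prime filtration of $R/\fp^{[q]}$. Localizing at $\fp$ shows that the factor $R/\fp$ occurs exactly $\nu=q^{\height\fp}f_q(X,w)$ times. The other factors are supported on proper closed subsets of $\cl{w}$. Choose $W$ disjoint from these subsets, and small enough that $W_H$ is smooth for general $H$ (Lemma \ref{lem:classical}).

Let $H$ be general, let $y\in W_H$, and put $S=\cO_{X,y}$. The ring $S/(\fp,h)=\cO_{W_H,y}$ is regular, say of dimension $r$. So the maximal ideal of $S$ has the form $(\fp,h,x_1,\dots,x_r)$. Since $h\notin\fp$ and $S$ is a catenary domain, $\cO_{X_H,y}=S/(h)$ has dimension $\height\fp+r$. By the choice of $W$, the module $S/\fp^{[q]}S$ has a filtration with $\nu$ factors, all isomorphic to $S/\fp S$. Now \eqref{eq:subadd} gives
\begin{align*}
q^{\height\fp+r}f_q(X_H,y)&=\ell\bigl(S/(\fp^{[q]},h,x_1^q,\dots,x_r^q)\bigr)\\
&\le\nu\,\ell\bigl(S/(\fp,h,x_1^q,\dots,x_r^q)\bigr)=\nu q^r=q^{\height\fp+r}f_q(X,w).\qedhere
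\end{align*}
\end{proof}

\begin{proposition}\label{prop:local}
Let $\psi\colon X\to\PP^n_k$ be as in Theorem \ref{thm:bertini}, let $w\in X$, and let $\varepsilon>0$. There is a dense open subset $W\subseteq\cl{w}$ such that a general $H$ satisfies
\[
\ehk(X_H,y)<\ehk(X,w)+\varepsilon\qquad\text{for all }y\in W_H.
\]
\end{proposition}

\begin{proof}
We may replace $X$ by a neighborhood of $w$, and so assume Setting \ref{set:affine}.

\emph{Step 1: $X$ is integral.} Extend $\psi_1,\dots,\psi_n$ to a finite set of generators of the $k$-algebra $R$. This embeds $X$ as a closed subvariety of some $\bA^N_k$ in such a way that every $h$ has degree at most $1$. Let $D=\deg X$.

For general $H$, the scheme $X_H$ is either empty or equidimensional of dimension $\dim X-1$, and it has degree at most $D$ by Proposition \ref{prop:bezout}(2). It is also generically reduced. Indeed, let $X'\subseteq X$ be the open subset given by Lemma \ref{lem:classical}. A general $h$ vanishes identically on no component of $X\setminus X'$, so every component of $X_H\setminus X'_H$ has dimension at most $\dim X-2$. The smooth scheme $X'_H$ is therefore dense in $X_H$.

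Choose $q$ so large that
\[
f_q(X,w)+D^2/q<\ehk(X,w)+\varepsilon,
\]
and let $W$ be given by Lemma \ref{lem:fixed-q} for this $q$. Let $H$ be general and put $Z=(X_H)_{\red}$. Given $y\in W_H$, choose a closed point $z$ of $X$ in the nonempty locally closed set $\cl{y}\cap W_H$. Then
\begin{align*}
\ehk(X_H,y)&\le\ehk(X_H,z)&&\text{by Lemma \ref{lem:kunz}}\\
&=\ehk(Z,z)&&\text{by Proposition \ref{prop:basic}(2)}\\
&\le f_q(Z,z)+D^2/q&&\text{by Theorem \ref{thm:degree}}\\
&\le f_q(X_H,z)+D^2/q&&\text{since $Z=(X_H)_{\red}$}\\
&\le f_q(X,w)+D^2/q&&\text{by Lemma \ref{lem:fixed-q}},
\end{align*}
and this is less than $\ehk(X,w)+\varepsilon$.

\emph{Step 2: $X$ is arbitrary.} Let $R/P_1,\dots,R/P_s$ be the factors of a prime filtration of $R$, listed with repetition, and put $X_i=\Spec R/P_i$. After inverting an element outside $\fp$ and discarding the factors that vanish, we may assume that every $X_i$ contains $w$. Let $J$ be the set of $i$ with $\dim X_i=\dim X$. A minimal prime $P$ of $R$ occurs $\ell(R_P)$ times among the $P_i$, so Proposition \ref{prop:basic}(2) reads
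\begin{equation}\label{eq:sum-X}
\ehk(X,w)=\sum_{i\in J}\ehk(X_i,w).
\end{equation}

Suppose that $h\notin\fp$ and $y\in\cl{w}\cap X_H$. Then $h$ lies in no $P_i$, so the local ring of $(X_i)_H$ at $y$ has dimension $\dim X_i-1-\dim\cl{y}$. This equals $\dim\cO_{X_H,y}$ for $i\in J$ and is smaller for $i\notin J$. Apply \eqref{eq:subadd} to the induced filtration of $\cO_{X,y}$ and the ideal $(h,\fm_y^{[q]})$. Dividing by $q^{\dim\cO_{X_H,y}}$ and letting $q\to\infty$, we get
\begin{equation}\label{eq:sum-H}
\ehk(X_H,y)\le\sum_{i\in J}\ehk\bigl((X_i)_H,y\bigr).
\end{equation}
The hypothesis on $\psi$ passes to each $X_i$. Apply Step 1 to $X_i$ for $i\in J$, with $\varepsilon/s$ in place of $\varepsilon$, and let $W$ be the intersection of the resulting open subsets of $\cl{w}$. The proposition follows from \eqref{eq:sum-X} and \eqref{eq:sum-H}.
\end{proof}

\subsection{Proof of the Bertini theorems}

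\begin{proof}[Proof of Theorem \ref{thm:bertini}]
We prove (2), of which (1) is a special case. For $w\in X$, put $\varepsilon_w=\lambda-\ehk(X,w)$ if this number is positive, and $\varepsilon_w=1$ otherwise. Let $W(w)\subseteq\cl{w}$ be the set given by Proposition \ref{prop:local} for $\varepsilon_w$. Remove from it the components of $X$ that do not contain $w$. Then Lemma \ref{lem:kunz} gives
\begin{equation}\label{eq:mono}
\ehk(X,w)\le\ehk(X,y)\qquad\text{for all }y\in W(w).
\end{equation}

Finitely many of the sets $W(w)$ cover $X$. Otherwise there would be a minimal closed subset $T\subseteq X$ not covered by finitely many of them. Such a $T$ is irreducible, say with generic point $w$, and then $T\setminus W(w)$ contradicts minimality. So $X=W(w_1)\cup\dots\cup W(w_m)$ for suitable points $w_j$, and a general $H$ satisfies the conclusion of Proposition \ref{prop:local} for all $w_j$ at once.

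Fix such an $H$, and let $y\in X_H$ satisfy $\ehk(X,y)<\lambda$. Choose $j$ with $y\in W(w_j)$. By \eqref{eq:mono} we have $\ehk(X,w_j)<\lambda$, and hence
\[
\ehk(X_H,y)<\ehk(X,w_j)+\varepsilon_{w_j}=\lambda.
\]

For (3), apply (1) to $\lambda+1/i$ for every integer $i\ge1$, and take $H$ in the intersection of the resulting countably many dense open sets. Such hyperplanes exist because $k$ is uncountable.
\end{proof}

\begin{remark}
Taking every $\varepsilon_w$ equal to a fixed $\varepsilon>0$ in this proof gives a pointwise statement: a general $H$ satisfies
\[
\ehk(X,y)\le\ehk(X_H,y)<\ehk(X,y)+\varepsilon\qquad\text{for all }y\in X_H.
\]
For the first inequality, note that a general $H$ has a local equation $h$ that is a nonzerodivisor in $S=\cO_{X,y}$, and that $\ell(S/\fm_y^{[q]})\le q\,\ell(S/(h,\fm_y^{[q]}))$ by \eqref{eq:subadd} applied to $S/(h^q)$. In particular, if $k$ is uncountable, a very general $H$ preserves the Hilbert--Kunz multiplicity at every point of $X_H$.
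\end{remark}

\end{document}
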